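\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathsf W}
\newcommand{\f}{\mathsf f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1.}}

\title{Minimax Rates for Permuted and Unlinked Monotone Regression in $\R^d$:\\ with and without strong convexity and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In permuted and unlinked regression, predictors and responses in $\R^d$ are observed without their pairing. Slawski and Sen showed that the Kiefer--Wolfowitz NPMLE followed by optimal transport has mean squared error $O((L/\lambda)/\log n)$, when the noise is Gaussian and the regression function is the gradient of a $\lambda$-strongly convex, $L$-smooth potential. They left open the minimax rate and the need for strong convexity. Let $r_n=\log\log n/\log n$. We show that the same estimator achieves $\min\{(L/\lambda)r_n^2,\,LRr_n,\,1\}$ on every design of radius $R\ge1/L$, and that this is minimax optimal for $d\ge2$ and $L\ge2\lambda\ge0$. We then drop both regularity assumptions, for designs close to a compactly supported log-concave law. For the uniform design on a cube and $d\ge2$, the minimax $\ell_p$ error has exact order $r_n^{1/2}$ for $1\le p<2$, and the minimax mean squared error is $r_n$ up to a factor $(\log\log n)^2$. For $d\ge3$, some diverging factor is unavoidable. The main tool is a Lipschitz bound for Brenier potentials from the $q$-Wasserstein distance to $L^q$, for every finite $q\ge2$.
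\end{abstract}

\section{Introduction}
Two files describe the same $n$ individuals, but nothing indicates which records belong together. This problem goes back to DeGroot, Feder and Goel \cite{DFG}. In its regression form, called \emph{permuted regression}, we observe $\mathcal X_n=\{X_i\}_{i=1}^n$ and $\mathcal Y_n=\{Y_i\}_{i=1}^n$ in $\R^d$ with
\begin{equation}\label{model}
Y_i=f^*(X_{\pi^*(i)})+\epsilon_i,\qquad \epsilon_i\ \text{i.i.d.}\ N(0,\sigma^2I_d).
\end{equation}
The map $f^*$ and the permutation $\pi^*$ are unknown, $\sigma$ is known, and the design is fixed unless stated otherwise. In \emph{unlinked regression}, $\mathcal X_n$ is an i.i.d.\ sample from a law $\mu$, and $\mathcal Y_m$ is an independent i.i.d.\ sample from the law of $f^*(X)+\epsilon$, $X\sim\mu$. The task in both models is \emph{denoising}, with error
\[
\cE_p=\Big(\frac1n\sum_{i=1}^n\|\wh f(X_i)-f^*(X_i)\|^p\Big)^{1/p}.
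\]
All our rates are expressed through $r_n=\log\log n/\log n$.

\head{Summary of contributions and related work}
The case $d=1$ with $f^*$ non-decreasing is studied in \cite{CS,RW,BDD,DMu}. Rigollet and Weed \cite{RW} proved that the minimax order of $\cE_p$ is then $r_n$. Slawski and Sen \cite{SS} extended the model to gradients of convex functions on $\R^d$. Their Theorem~2 gives $\cE_2^2\lesssim(L/\lambda)/\log n$ for $\lambda$-strongly convex, $L$-smooth potentials. Their concluding section asks for the minimax rate when $d>1$, and whether strong convexity can be relaxed. We know of no later improvement of their bound.

We obtain the following minimax orders for bounded $f^*$ and $d\ge2$. The estimator of \cite{SS} attains all the upper bounds without tuning.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Potential&Design&Loss&Minimax order\\\hline
$\lambda$-convex, $L$-smooth, $L\ge2\lambda\ge0$&worst case, radius $R\ge1/L$&$\cE_2^2$&$\min\{(L/\lambda)r_n^2,\,LRr_n,\,1\}$\\
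convex&uniform on a cube&$\cE_p^2$, $p<2$&$r_n$\\
convex&uniform on a cube&$\cE_2^2$&from $r_n$ to $(\log\log n)^2r_n$\\\hline
\end{tabular}
\end{center}
The last row is not exact. It determines the power of $\log n$ but not that of $\log\log n$. We prove, however, that the natural guess $r_n$ is false for $d\ge3$.

The analysis has a statistical and a geometric part. For the NPMLE, \cite{SS,SGS} bound the $\W_2$ error of the mixing measure by $(\log n)^{-1/2}$, following Nguyen \cite{Ng}; bounds in an Orlicz--Wasserstein distance appear in \cite{LLR}. We obtain $\W_q\lesssim qr_n$ by carrying the moment method of \cite{RW,WY} over to the multivariate NPMLE.

The geometric part concerns the stability of Brenier maps in the target measure. After \cite{DM}, the sharp bounds $\W_1^{1/4}$ \cite{Me,WW1} and $\W_2^{1/3}$ \cite{OAI,LM,Ru,WW2} were established. The latter rests on Lipschitz stability of potentials from $\W_2$ to $L^2$. Combined with the deconvolution bound of \cite{SS,SGS}, it would give $\cE_2^2\lesssim(\log n)^{-1/3}$ without regularity, and combined with ours only $r_n^{2/3}$. We therefore extend the stability of potentials to all finite $q>2$. For this we borrow the obstacle decomposition that Ouyang, Spector and Stockdale \cite{OSS} used for Riesz transforms; see \cite{ZW} for a version on graphs.

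\head{Paper outline}
Section~\ref{sec:est} recalls the estimator, $\S$\ref{sec:main} states the results, and $\S$\ref{sec:con} lists what remains open. All proofs are in the Appendix.

\head{Notation}
The norm $\|\cdot\|$ is Euclidean, $\B(R)$ is the closed ball of radius $R$ about the origin, $\varphi_\sigma$ is the noise density, and $\psi^\star$ is the convex conjugate of $\psi$. We put $\theta_i^*=f^*(X_i)$, $\mu_n=\frac1n\sum_i\delta_{X_i}$, $\nu_n^*=\frac1n\sum_i\delta_{\theta_i^*}$ and $\f_n=\varphi_\sigma\star\nu_n^*$. The positive constants $c,C$ may change from line to line.

\section{Estimation strategy}\label{sec:est}
We use the procedure of \cite{SS} unchanged, and refer to that paper for computation and experiments.
\begin{enumerate}
\item Let $\wh\nu=\sum_j\wh\alpha_j\delta_{\wh\theta_j}$ be a finitely supported maximizer of $\sum_i\log(\varphi_\sigma\star\nu)(Y_i)$ over probability measures $\nu$ on a set $\mathbb G$.
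\item Let $\wh\Gamma$ minimize $\sum_{i,j}\Gamma_{ij}\|X_i-\wh\theta_j\|^2$ over non-negative matrices with row sums $1/n$ and column sums $\wh\alpha_j$.
\item Return $\wh f(X_i)=n\sum_j\wh\Gamma_{ij}\wh\theta_j$.
\end{enumerate}
We allow both $\mathbb G=\R^d$, the exact NPMLE, and $\mathbb G=\mathcal Y_n$, the version implemented in \cite{SS} for $d\ge2$. In both cases $\wh\nu$ is supported in the convex hull of $\mathcal Y_n$, since projecting onto the hull increases the likelihood. If the pair $(X',\Theta)$ equals $(X_i,\wh\theta_j)$ with probability $\wh\Gamma_{ij}$, Jensen's inequality gives
\begin{equation}\label{jensen}
\cE_p^p\le\E\|\Theta-f^*(X')\|^p\qquad(p\ge1).
\end{equation}

\section{Main results}\label{sec:main}
\subsection{Denoising}
Throughout, $f^*(x)$ is a subgradient at $x$ of a convex function $\psi_{f^*}:\R^d\to\R$. The assumptions of \cite{SS} are the following.
\begin{itemize}
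\item[\bf(A1)] $\psi_{f^*}$ is $\lambda$-strongly convex. We allow $\lambda=0$, which imposes nothing.
\item[\bf(A2)] $\psi_{f^*}$ is $L$-smooth, that is, $f^*$ is $L$-Lipschitz.
\item[\bf(A3)] $\max_i\|\theta_i^*\|\le B$.
\end{itemize}

\begin{theorem}\label{t:smooth}
Assume \eqref{model} and (A1)--(A3). Let $R\ge1/L$ satisfy $\mathcal X_n\subset\B(R)$. For $n\ge n_0(d,B,\sigma)$, with probability at least $1-2/n$,
\[
\cE_2^2\le C(d,B,\sigma)\min\Big\{\frac L\lambda\,r_n^2,\ LR\,r_n,\ 1\Big\}.
\]
If $d=1$, then $\cE_2^2\le C(B,\sigma)r_n^2$ under (A3) alone.
\end{theorem}

The first term improves the bound of \cite{SS} by a factor $\log n/(\log\log n)^2$, and the second needs no strong convexity. The last assertion shows that for $d=1$ the NPMLE attains the minimax rate of \cite{RW}.

Without (A2), some condition on the design is necessary when $d\ge2$. If all $X_i$ lie in the hyperplane $x_2=0$ and $\psi_{f^*}(x)=B|x_2|$, then every assignment of the values $\pm Be_2$ is admissible, and the data reveal only how often each occurs. We use the following condition.
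\begin{itemize}
\item[\bf(D)] There is a log-concave density $\rho$ supported in $\B(R)$ with $\W_1(\mu_n,\rho)\le r_n^2$, and $\mathcal X_n\subset\B(R)$.
\end{itemize}
For large $n$ it holds for regular grids in a convex body, and with probability at least $1-1/n$ for i.i.d.\ samples from $\rho$.

\begin{theorem}\label{t:rough}
Assume \eqref{model}, (A3) and (D), and fix $1\le p<2$. For $n\ge n_0$, with probability at least $1-2/n$,
\[
\cE_p^2\le C\,r_n\qquad\text{and}\qquad\cE_2^2\le C(\log\log n)^2\,r_n .
\]
Here $n_0$ and $C$ depend only on $d,B,\sigma,R,\rho$ and $p$.
\end{theorem}

This covers discontinuous and non-injective maps. Examples are the settings \texttt{cluster} and \texttt{sphere}, which are simulated in \cite{SS} but lie outside the theory there.

\head{Unlinked regression}
The same rates hold when the samples are independent.

\begin{corollary}\label{c:unl}
In the unlinked model, replace (A3) by $\|f^*(X)\|\le B$ almost surely, and replace (D) by $\mu=\rho$. Let $\mu$ be supported in $\B(R)$ and put $N=\min\{n,m\}$. Then Theorems~\ref{t:smooth} and~\ref{t:rough} hold with $N$ in place of $n$ in the rates and in the condition $n\ge n_0$, with probability at least $1-5/N$.
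\end{corollary}

\subsection{Minimax lower bounds}
Let the design be i.i.d.\ from $\mu$, and let $\pi^*$ be uniformly distributed. We say that two maps $f_+,f_-$ \emph{force} an event if, for every estimator, the event has probability at least $1/3$ under $f^*=f_+$ or under $f^*=f_-$. We require this both in model \eqref{model} and in the unlinked model with $m=n$. By averaging, the same bound then holds for the worst fixed design and permutation.

\begin{theorem}\label{t:lower}
Let $d\ge2$. There is $c=c(d,B,\sigma)>0$ such that the following hold for $n\ge n_0(d,B,\sigma)$. All maps below are subgradients of convex functions and are bounded by $B$ on the support of $\mu$.
\begin{itemize}
\item[(a)] Let $L\ge2\lambda\ge0$ and $LR\ge1$. For $\mu$ uniform on a suitable box in $\B(R)$, two maps satisfying (A1) and (A2) force $\cE_1^2\ge c\min\{(L/\lambda)r_n^2,\,LRr_n,\,1\}$.
\item[(b)] For $\mu$ uniform on $[-1,1]^d$, two $1$-Lipschitz maps force $\cE_1^2\ge c\,r_n$.
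\item[(c)] If $d\ge3$, there is a sequence $a_n\to\infty$ such that, for $\mu$ uniform on $[-1,1]^d$, two maps force $\cE_2^2\ge a_nr_n$.
\end{itemize}
\end{theorem}

\head{Discussion}
Since $\cE_1\le\cE_p$, part (a) matches Theorem~\ref{t:smooth} in all of $n,L,\lambda,R$, and part (b) matches Theorem~\ref{t:rough} for $p<2$. Strong convexity is irrelevant for $d=1$. For $d\ge2$, removing it changes the squared error from $r_n^2$ to $r_n$, even for Lipschitz maps and a uniform design. Removing smoothness as well costs nothing further for $p<2$. By part (c), it does cost something at $p=2$ when $d\ge3$.

\subsection{Proof techniques}
The upper bounds rest on two results of independent interest.

\begin{theorem}\label{t:dec}
Assume \eqref{model} and (A3). For $n\ge n_0(d,B,\sigma)$, with probability at least $1-2/n$,
\[
\W_q(\wh\nu,\nu_n^*)\le C(d,B,\sigma)\,q\,r_n\qquad\text{for all }1\le q\le\log\log n.
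\]
\end{theorem}

\begin{theorem}\label{t:stab}
Let $\rho$ be a log-concave density supported in $\B(R)$, and let $2\le q<\infty$. Let $\nu_0,\nu_1$ be probability measures on $\B(M)$. Let $\psi_0,\psi_1$ be convex, with $\nabla\psi_l$ pushing $\rho$ forward to $\nu_l$ and $\int\psi_l\,d\rho=0$. Then, with an absolute constant $C$,
\[
\|\psi_0-\psi_1\|_{L^q(\rho)}\le C\,q\,R\,\W_q(\nu_0,\nu_1).
\]
Moreover, $\|\nabla\psi_0-\nabla\psi_1\|_{L^2(\rho)}^2\le C(\rho,M)\{q\,\W_q(\nu_0,\nu_1)\}^{q/(q+1)}$.
\end{theorem}

The case $q=2$ is due to \cite{OAI} for uniform $\rho$ and to \cite{LM} in general. The exponent $q/(q+1)$ is optimal for every $q$ when $d\ge2$, by a three-atom example of the kind used in \cite{OAI}. On $[-1,1]^d$, the potentials $\max\{|x_1|,t\}$ and $\max\{|x_1|,t+tx_2/2\}$ have targets with $\W_q\le t^{1+1/q}$, while their gradients are at squared distance of order $t$.

\section{Conclusion}\label{sec:con}
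One tuning-free estimator is minimax optimal across the smooth classes, and in $\ell_p$, $p<2$, over all bounded cyclically monotone maps. We leave three questions open.

\smallskip\noindent(I) \emph{The endpoint $p=2$.} Without (A2), we have not determined the exact factor between $r_n$ and the minimax mean squared error. It is at most of order $(\log\log n)^2$, it diverges for $d\ge3$, and it may be bounded for $d=2$.

\smallskip\noindent(II) \emph{Other designs.} Log-concavity enters only through Lemma~\ref{l:L2}. We do not know whether Theorem~\ref{t:rough} extends to all densities bounded above and below on a convex body.

\smallskip\noindent(III) \emph{Other noise.} We have treated only Gaussian errors with known variance.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{BH} Z. Bai and T. Hsing. The broken sample problem. \emph{Probab. Theory Related Fields} 131, 2005.
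\bibitem{BDD} F. Balabdaoui, C. Doss and C. Durot. Unlinked monotone regression. \emph{J. Mach. Learn. Res.} 22(172), 2021.
\bibitem{CS} A. Carpentier and T. Schl\"uter. Learning relationships between data obtained independently. \emph{AISTATS}, 2016.
\bibitem{DFG} M. DeGroot, P. Feder and P. Goel. Matchmaking. \emph{Ann. Math. Statist.} 42, 1971.
\bibitem{DM} A. Delalande and Q. M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172, 2023.
\bibitem{DMu} C. Durot and D. Mukherjee. Minimax optimal rates of convergence in the shuffled regression, unlinked regression, and deconvolution under vanishing noise. arXiv:2404.09306.
\bibitem{Gi} N. Gigli. On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc. Edinb. Math. Soc.} 54, 2011.
\bibitem{Gr} L. Grafakos. \emph{Classical Fourier Analysis}, 3rd ed. Springer, 2014.
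\bibitem{JWX} S. Jiao, Y. Wu and J. Xu. The broken sample problem revisited. arXiv:2503.14619.
\bibitem{LM} C. Letrouit and T. Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659.
\bibitem{LN} W. Li and R. Nochetto. Quantitative stability and error estimates for optimal transport plans. \emph{IMA J. Numer. Anal.} 41, 2021.
\bibitem{LLR} \emph{Local latent recovery in infinite Gaussian mixtures: sharp near-polynomial rates}. arXiv:2612.13478.
\bibitem{MBNW} T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52, 2024.
\bibitem{Me} Q. M\'erigot. Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint, 2026.
\bibitem{Ng} X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. \emph{Ann. Statist.} 41, 2013.
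\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, 2026.
\bibitem{OSS} Y. Ouyang, D. Spector and C. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.
\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{RW} P. Rigollet and J. Weed. Uncoupled isotonic regression via minimum Wasserstein deconvolution. \emph{Inf. Inference} 8, 2019.
\bibitem{Ru} Y. Ruan. Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.
\bibitem{SS} M. Slawski and B. Sen. Permuted and unlinked monotone regression in $\R^d$: an approach based on mixture modeling and optimal transport. \emph{J. Mach. Learn. Res.} 25(183), 2024. We cite the statements and numbering of arXiv:2201.03528v1.
\bibitem{SGS} J. Soloff, A. Guntuboyina and B. Sen. Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. arXiv:2109.03466.
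\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{WW1} S. Wang and X. Wang. Quantitative stability of optimal transport via regularization. arXiv:2610.09640.
\bibitem{WW2} S. Wang and X. Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534.
\bibitem{ZW} Z. Wang. Endpoint Riesz transforms on normalized graphs. arXiv:2609.28531.
\bibitem{WY} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 2020.
\end{thebibliography}

\appendix
\section{Proofs of the upper bounds}
We first deduce the denoising results from Theorems~\ref{t:dec} and~\ref{t:stab}. These are proved in Appendices~\ref{a:dec} and~\ref{a:stab}.

\subsection{Analysis of the Kantorovich problem}
The first bound in the next lemma is \cite[Theorem~4]{SS}; see also \cite{MBNW}. The second is a form of the estimate in \cite{Gi,LN}.

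\begin{lemma}\label{l:kant}
Assume (A1), (A2) and $\mathcal X_n\subset\B(R)$, and put $W=\W_2(\wh\nu,\nu_n^*)$. Then $\cE_2^2\le\min\{(L/\lambda)W^2,\ W^2+8LRW\}$.
\end{lemma}
\begin{proof}
Let $\ell_i(y)=\psi_{f^*}^\star(\theta_i^*)+\ip{X_i}{y-\theta_i^*}$, $\chi_i(y)=\ell_i(y)+\|y-\theta_i^*\|^2/(2L)$ and $\chi=\max_i\chi_i$. By (A2), $\psi_{f^*}^\star$ is $1/L$-strongly convex. Hence $\chi\le\psi_{f^*}^\star$, with equality at each $\theta_i^*$.

Put $\Delta_i=\chi-\ell_i$, so that $\Delta_i(y)\ge\|y-\theta_i^*\|^2/(2L)$. For any coupling of a uniform index $I$ with $\Theta\sim\wh\nu$, the mean $\E\Delta_I(\Theta)$ equals a constant minus $\E\ip{X_I}\Theta$. It is therefore minimized by $\wh\Gamma$. By \eqref{jensen}, $\cE_2^2\le2L\,\E\Delta_I(\Theta)$ for \emph{every} coupling. We choose one with $\E\|\Theta-\theta_I^*\|^2=W^2$.

If $\lambda>0$, then $\psi_{f^*}^\star$ is $1/\lambda$-smooth, so $\Delta_i(y)\le\|y-\theta_i^*\|^2/(2\lambda)$. In all cases $\chi_l-\chi_i$ is affine and non-positive at $\theta_i^*$, and its gradient $X_l-X_i-(\theta_l^*-\theta_i^*)/L$ has norm at most $4R$. Thus $\Delta_i(y)\le\|y-\theta_i^*\|^2/(2L)+4R\|y-\theta_i^*\|$.
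\end{proof}

Part (i) of the next lemma follows the idea of \cite{Me,WW1}. Part (ii) extends the reverse Poincar\'e inequality of \cite{DM}, by a truncation as in \cite{Ru}.

\begin{lemma}\label{l:cvx}
Let $\rho$ be a bounded density supported in $\B(R)$, and let $\phi,\psi$ be convex and $M$-Lipschitz on $\R^d$. The following hold with $C=C(d,R,M,\|\rho\|_\infty)$.
\begin{itemize}
\item[(i)] Let $X\sim\rho$, let $V$ have the same law as $\nabla\phi(X)$, and put $G=\E\ip X{\nabla\phi(X)-V}$. Then $\E\|V-\nabla\phi(X)\|^2\le C\sqrt G$.
\item[(ii)] Let $u=\phi-\psi$ and $q\ge1$. Then $\|\nabla u\|_{L^2(\rho)}^2\le C\|u\|_{L^q(\rho)}^{q/(q+1)}$. If $1\le p<2$ and $q>p/(2-p)$, then also $\|\nabla u\|_{L^p(\rho)}^2\le C\,C_{p,q}\|u\|_{L^q(\rho)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $G=\E[\phi(X)+\phi^\star(V)-\ip XV]$. Fix a coordinate $l$ and $t>0$, and put $D=V_l-\partial_l\phi(X)$, so that $|D|\le2M$. Testing the supremum that defines $\phi^\star(V)$ at $X+tDe_l$ gives
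\[
\phi(X)+\phi^\star(V)-\ip XV\ge tD^2-2Mt\{\partial_l\phi(X+2Mte_l)-\partial_l\phi(X-2Mte_l)\}.
\]
On each line parallel to $e_l$, the function $\partial_l\phi$ is monotone with variation at most $2M$. The braces therefore have mean at most $Ct$. Thus $\E D^2\le G/t+Ct$. Optimize in $t$ and sum over $l$.

(ii) Restrict $u$ to a segment parallel to an axis. Then $|u'|\le2M$, and $u'$ has variation at most $4M$. Let $u_t$ be $u$ clipped to $[-t,t]$. Integration by parts gives $\int_{|u|\le t}(u')^2=\int u_t'u'\le8Mt$. By Fubini's theorem,
\[
\int_{|u|\le t}\|\nabla u\|^2\,d\rho\le Ct .
\]
Write $U=\|u\|_{L^q(\rho)}$. Markov's inequality gives $\|\nabla u\|^2_{L^2(\rho)}\le Ct+4M^2(U/t)^q$, and we take $t=U^{q/(q+1)}$.

For the second bound, split the space into $\{|u|\le U\}$ and the shells $\{2^{l-1}U<|u|\le2^lU\}$, $l\ge1$. By H\"older's inequality, the first set contributes at most $(CU)^{p/2}$ to $\int\|\nabla u\|^p\,d\rho$. The $l$-th shell contributes at most $(C2^lU)^{p/2}2^{-(l-1)q(1-p/2)}$. These terms are summable since $q>p/(2-p)$.
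\end{proof}

\subsection{Proof of Theorem~\ref{t:smooth}}
By Theorem~\ref{t:dec}, $W=\W_2(\wh\nu,\nu_n^*)\le Cr_n$. Lemma~\ref{l:kant} and $LR\ge1$ give the first two bounds. The third follows from \eqref{jensen}, which gives $\cE_2\le2B+W$.

For $d=1$ the coupling $(X',\Theta)$ is monotone, and hence so is $(f^*(X'),\Theta)$. The latter is then optimal, and $\cE_2\le W$, as noted in \cite[Proposition~3]{SS}.\qed

\subsection{Proof of Theorem~\ref{t:rough}}
We work on the event of Theorem~\ref{t:dec} and put $M=B+1$. Let $(X',\Theta)$ be as in \eqref{jensen}. On the same space, construct $X\sim\rho$ with $\E\|X-X'\|\le r_n^2$.

Let $V$ be the projection of $\Theta$ onto $\B(M)$, and let $\wt\nu$ be its law. Then $\W_q(\wt\nu,\nu_n^*)\le\W_q(\wh\nu,\nu_n^*)$. Also $\|\Theta-V\|\le\operatorname{dist}(\Theta,\B(B))^2$, so
\[
\E\|\Theta-V\|^2\le\W_4^4(\wh\nu,\nu_n^*)\le Cr_n^4.
\]

Let $\phi$ and $\psi$ be the $M$-Lipschitz Brenier potentials from $\rho$ to $\wt\nu$ and to $\nu_n^*$, centered under $\rho$. Write $\mathsf M(\alpha,\beta)$ for the largest mean inner product over couplings of $\alpha$ and $\beta$. If one argument is supported in $\B(t)$, then $\mathsf M$ is $t$-Lipschitz for $\W_1$ in the other. Hence
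\[
\E\ip X{\nabla\phi(X)}=\mathsf M(\rho,\wt\nu)\le\mathsf M(\mu_n,\wh\nu)+Cr_n^2=\E\ip{X'}\Theta+Cr_n^2\le\E\ip XV+Cr_n^2 .
\]
A log-concave density is bounded, so Lemma~\ref{l:cvx}(i) gives $\E\|V-\nabla\phi(X)\|^2\le Cr_n$. The coupling $(X',f^*(X'))$ is optimal by cyclical monotonicity. The same argument therefore gives $\E\|f^*(X')-\nabla\psi(X)\|^2\le Cr_n$. By \eqref{jensen}, for $1\le p\le2$,
\[
\cE_p\le Cr_n^{1/2}+\|\nabla\phi-\nabla\psi\|_{L^p(\rho)} .
\]
Theorems~\ref{t:dec} and~\ref{t:stab} give $\|\phi-\psi\|_{L^q(\rho)}\le Cq^2r_n$ for $2\le q\le\log\log n$. For $p<2$, apply Lemma~\ref{l:cvx}(ii) with a fixed large $q$. For $p=2$, apply it with $q=\log\log n$ and use $r_n^{-1/(q+1)}\le e$.\qed

\subsection{Proof of Corollary~\ref{c:unl}}
Condition on the $m$ latent signals behind $\mathcal Y_m$, and let $\nu_m'$ be their empirical law. Theorem~\ref{t:dec} bounds $\W_q(\wh\nu,\nu_m')$. The argument for \eqref{emp} below gives $\W_1(\nu_m',\nu_n^*)\le N^{-c}$. When $\mu=\rho$, it also gives $\W_1(\mu_n,\rho)\le n^{-c}$.

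On $\B(B)$ we have $\W_q^q\le(2B)^{q-1}\W_1$. Hence $\W_q(\wh\nu,\nu_n^*)\le Cqr_N$ for $q\le\log\log N$. The two preceding proofs use nothing else about $\wh\nu$.\qed

\section{Wasserstein deconvolution rates: proof of Theorem~\ref{t:dec}}\label{a:dec}
We may assume $B\ge1$. Constants depend on $d,B,\sigma$, and $n$ is large. Put $\wh\f=\varphi_\sigma\star\wh\nu$ and $\nu_n=\frac1n\sum_i\delta_{Y_i}$.

\head{Step 1: the mixture density}
Let $B_n=B+\sigma(\sqrt d+2\sqrt{\log n})$. Each $Y_i$ lies outside $\B(B_n)$ with probability at most $n^{-2}$. Tile $\R^d$ by cubes of side $n^{-1/(4d)}$. At most $n^{1/3}$ of them meet $\B(B_n)$.

By Hoeffding's inequality and a union bound, the following event has probability at least $1-2/n$: all $Y_i$ lie in $\B(B_n)$, and the masses that $\nu_n$ and $\f_n$ give to each of these cubes differ by at most $\sqrt{\log n/n}$. We work on this event. Approximating a $1$-Lipschitz test function by a constant on each cube gives
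\begin{equation}\label{emp}
\W_1(\nu_n,\f_n)\le Cn^{-1/(4d)}+CB_nn^{1/3}\sqrt{\log n/n}+C/n\le n^{-c}.
\end{equation}

Every cube meeting $\B(B)$ has $\f_n$-mass at least $cn^{-1/4}$, so it contains a response. Move each $\theta_i^*$ to a response in its cube. This gives a measure on $\mathcal Y_n$ whose log-likelihood per observation is within $CB_nn^{-1/(4d)}$ of that of $\nu_n^*$. So $F=\log(\f_n/\wh\f)$ satisfies $\int F\,d\nu_n\le n^{-c}$.

The gradient $\nabla F$ is $\sigma^{-2}$ times a difference of two posterior means, both in $\B(B_n)$. Hence $F$ is $CB_n$-Lipschitz, and \eqref{emp} yields $\int F\,\f_n\le n^{-c}$. Pinsker's inequality gives $\|\wh\f-\f_n\|_1\le n^{-c}$.

\head{Step 2: moments}
Let $k=\lfloor c_0/r_n\rfloor$ for a small constant $c_0$. Let $H_l(t)=\E(t+\mathrm i\sigma Z)^l$ with $Z\sim N(0,1)$, so that $\E H_l(a+\sigma Z)=a^l$. Fix a unit vector $e$ and $l\le2k$. Both mixing measures are supported in $\B(B_n)$, so $H_l(\ip ey)$ has second moment at most $(C\log n)^l$ under $\wh\f$ and under $\f_n$. By Cauchy--Schwarz, if $c_0$ is small,
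\[
\Big|\int\ip e\theta^l\,d(\wh\nu-\nu_n^*)\Big|=\Big|\int H_l(\ip ey)(\wh\f-\f_n)\,dy\Big|\le2(C\log n)^k\|\wh\f-\f_n\|_1^{1/2}\le n^{-c}.
\]
In particular, $\int\ip e\theta^{2k}d\wh\nu\le2B^{2k}$. Taylor's formula now gives, for $\|\omega\|\le k/(\mathrm eB)$,
\begin{equation}\label{cf}
\Big|\int\mathrm e^{\mathrm i\ip\omega\theta}\,d(\wh\nu-\nu_n^*)\Big|\le n^{-c}\mathrm e^{k}+\frac{3(B\|\omega\|)^{2k}}{(2k)!}\le4\mathrm e^{-k}.
\end{equation}

\head{Step 3: smoothing}
We use the kernel of \cite{RW} in each coordinate. Let $a=\lceil q\rceil+2$, and let $\zeta$ have independent coordinates with density proportional to $(\sin t/t)^{2a}$. The integral of this function is at least $c/\sqrt a$, and $|t|^{q+1}(\sin t/t)^{2a}\le(\sin t/t)^2$. Hence $\E\|\zeta\|^{q+1}\le C^{q+1}$. The characteristic function of $\zeta$ vanishes outside $[-2a,2a]^d$.

Put $\tau=2a\sqrt d\,\mathrm eB/k$, so that $\tau\le Cqr_n$. Let $g_1,g_2$ be the densities of $\wh\nu$ and $\nu_n^*$ convolved with the law of $\tau\zeta$. Then
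\[
\W_q(\wh\nu,\nu_n^*)\le Cqr_n+\W_q(g_1,g_2).
\]
By \eqref{cf} and Fourier inversion, $\|g_1-g_2\|_\infty\le Ck^d\mathrm e^{-k}$. Both densities have $(q+1)$-th moment at most $(CB_n)^{q+1}$. By \cite[Theorem~6.15]{Vi}, $\W_q^q(g_1,g_2)\le2^{q-1}\int\|y\|^q|g_1-g_2|$. Splitting this integral at $\|y\|=T$ gives
\[
\W_q^q(g_1,g_2)\le2^q\{CT^{q+d}k^d\mathrm e^{-k}+(CB_n)^{q+1}/T\}.
\]
With $T=\mathrm e^{k/(2q+2d)}$ we get $\W_q(g_1,g_2)\le CB_n^2k^d\exp\{-k/(2q(q+d))\}$. For $q\le\log\log n$ this is at most $r_n$.\qed

\section{Stability of Brenier potentials: proof of Theorem~\ref{t:stab}}\label{a:stab}
The bound for the gradients follows from the bound for the potentials and Lemma~\ref{l:cvx}(ii). To bound the potentials, we linearize along a path of targets and estimate the adjoint operator, first on $\ell^2$ and then in weak $\ell^1$.

\subsection{Linearization}
Suppose first that the targets are finitely supported. Let an optimal coupling for $\W_q$ give mass $w_i>0$ to $(y_i,y_i+v_i)$, $1\le i\le N$. We write $\ip\cdot\cdot_w$ and $\|\cdot\|_q$ for the inner product and the norms with weights $w$. Thus $\|v\|_q=\W_q(\nu_0,\nu_1)$. For $\eta>0$ and $s\in[0,1]$, put
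\[
\Psi_s(x)=\eta\log\sum_i\mathrm e^{(\ip x{y_i+sv_i}-h_i)/\eta},\qquad p_i(x)=\mathrm e^{(\ip x{y_i+sv_i}-h_i-\Psi_s(x))/\eta}.
\]
Modulo constants, the function $h\mapsto\int\Psi_s\,d\rho+\sum_iw_ih_i$ is coercive with positive definite Hessian. So there is a unique $h=h(s)$, smooth in $s$, with $\int p_i\,d\rho=w_i$ for all $i$ and $\int\Psi_s\,d\rho=0$.

Fix $s$. Let $\E_i$ denote the mean under the density $p_i\rho/w_i$, and let $b_i=\E_ix$. For $g\in\R^N$, define
\[
\bar g=\sum_ip_ig_i,\qquad(Pg)_i=\E_i\bar g,\qquad\cL=I-P,\qquad J_i(g)=\E_i[(x-b_i)\bar g].
\]
The matrix $P$ is stochastic, has positive entries, and is self-adjoint for $\ip\cdot\cdot_w$. So $\cL$ is positive semidefinite, and its kernel consists of the constants. Since $J$ vanishes on constants, we may define a linear map by
\[
Tf=J(g),\qquad\text{where }\cL g=f-\ip f1_w .
\]

Let dots denote derivatives in $s$, and put $a_i=\ip{b_i}{v_i}-\dot h_i$. Then
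\begin{equation}\label{dot}
\dot\Psi_s=\bar a+\sum_jp_j\ip{x-b_j}{v_j}.
\end{equation}
Differentiating the constraints on $h$ gives $\E_i\dot\Psi_s=a_i$ and $\ip a1_w=0$. Multiply the first identity by $w_ig_i$, sum over $i$, and use \eqref{dot}. This gives $\ip g{\cL a}_w=\sum_jw_j\ip{v_j}{J_j(g)}$. Equivalently,
\begin{equation}\label{dual}
\ip fa_w=\sum_jw_j\ip{v_j}{(Tf)_j}\qquad\text{for all }f\in\R^N.
\end{equation}

\subsection{The $\ell^2$ bound}
The next lemma is a regularized counterpart of the estimates in \cite{OAI,Ru,LM}. We use Pr\'ekopa's theorem \cite{Pr}: integrating out some variables of a log-concave function leaves a log-concave function.

\begin{lemma}\label{l:L2}
$\|Tf\|_2\le10R\|f\|_2$.
\end{lemma}
\begin{proof}
It suffices to show $\|J(g)\|_2\le10R\|\cL g\|_2$. Put
\[
\gamma(x)=\mathrm e^{\|x\|^2/(8R^2)},\qquad p_i(x,t)=\frac{p_i(x)\mathrm e^{-tg_i}}{\sum_jp_j(x)\mathrm e^{-tg_j}},\qquad M_i(t)=\int\frac{p_i(x,t)}{\gamma(x)}\,d\rho .
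\]
The function $\log p_i(x,t)$ is jointly concave, being an affine function minus a log-sum-exp. Its $t$-derivative at $0$ is $\bar g-g_i$.

Write $M_i=M_i(0)$, and let $\wt\E_i$ and $\operatorname{Cov}_i$ refer to the density $p_i\rho/(\gamma M_i)$. Put
\[
A_i=(\log M_i)'(0)=\wt\E_i(\bar g-g_i),\qquad\Lambda_i=-(\log M_i)''(0).
\]
By Pr\'ekopa's theorem, $\Lambda_i\ge0$. Since $\sum_iM_i(t)$ is constant, its second derivative vanishes, that is,
\begin{equation}\label{boch}
\sum_iM_i\Lambda_i=\sum_iM_iA_i^2 .
\end{equation}

Let $\chi$ be smooth, with $\|\nabla\chi\|\le\ell$ on $\B(R)$. We claim that
\begin{equation}\label{cov}
|\operatorname{Cov}_i(\chi,\bar g)|\le2R\ell\sqrt{\Lambda_i}.
\end{equation}
Fix $K>4R^2\ell^2$. The function $-\|x\|^2/(8R^2)+u\chi(x)-Ku^2/2$ has negative definite Hessian in $(x,u)$ at $u=0$, for all $x\in\B(R)$. It is therefore concave for $x\in\B(R)$ and small $|u|$. By Pr\'ekopa's theorem,
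\[
G(t,u)=\log\int p_i(x,t)\,\mathrm e^{u\chi(x)-Ku^2/2}\,\gamma(x)^{-1}\,d\rho
\]
is concave near the origin. At the origin, $G_{tt}=-\Lambda_i$, $G_{tu}=\operatorname{Cov}_i(\chi,\bar g)$ and $G_{uu}\ge-K$. The inequality $G_{tu}^2\le G_{tt}G_{uu}$ gives \eqref{cov} as $K\downarrow4R^2\ell^2$.

On $\B(R)$ we have $1\le\gamma\le\mathrm e^{1/8}$ and $\|\nabla\gamma\|\le\mathrm e^{1/8}/(4R)$. Moreover,
\[
-(\cL g)_i=\E_i(\bar g-g_i)=A_i+\operatorname{Cov}_i(\gamma,\bar g)/\wt\E_i\gamma .
\]
So \eqref{cov} gives $|A_i|\le|(\cL g)_i|+0.6\sqrt{\Lambda_i}$. With \eqref{boch} and $M_i\le w_i$, we obtain $(\sum_iM_i\Lambda_i)^{1/2}\le2.5\|\cL g\|_2$.

Finally, let $e$ be a unit vector and $\chi=\gamma\ip e{x-b_i}$. Then $\wt\E_i\chi=0$ and $\|\nabla\chi\|\le1.7$ on $\B(R)$. Hence
\[
\ip e{J_i(g)}=\operatorname{Cov}_i(\chi,\bar g)/\wt\E_i\gamma\le3.4R\sqrt{\Lambda_i}.
\]
The lemma follows from $w_i\le\mathrm e^{1/8}M_i$ and $3.4\cdot2.5\,\mathrm e^{1/16}<10$.
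\end{proof}

\subsection{The weak $\ell^1$ bound}
The decomposition below is a finite-dimensional form of the obstacle decomposition in \cite{OSS}.

\begin{lemma}\label{l:weak}
For all $\tau>0$, $w\{i:\|(Tf)_i\|>R\tau\}\le C\|f\|_1/\tau$, with $C$ absolute.
\end{lemma}
\begin{proof}
Centering $f$ at most doubles $\|f\|_1$, so assume $\ip f1_w=0$. Let $z$ minimize the coercive convex function
\[
\tfrac12\ip z{\cL z}_w-\ip fz_w+\tau\|z\|_1 .
\]
Put $\wt f=f-\cL z$ and $D=\{i:z_i\ne0\}$. The optimality conditions say that $|\wt f|\le\tau$ everywhere and $\wt f=\tau\operatorname{sign}z$ on $D$. We claim that
\begin{equation}\label{kato}
|\wt f|\le|f|-\cL|z| .
\end{equation}
On $D$, this follows from $(\operatorname{sign}z)\cL z\ge\cL|z|$. Off $D$, it follows from $|\cL z|\le P|z|=-\cL|z|$.

Since $\cL|z|$ has mean zero, \eqref{kato} gives $\|\wt f\|_1\le\|f\|_1$. Therefore
\[
w(D)\le\|f\|_1/\tau,\qquad\|\wt f\|_2^2\le\tau\|f\|_1 .
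\]
Also $\|J_i(z)\|\le2R(P|z|)_i$. Using \eqref{kato} once more,
\[
\sum_{i\notin D}w_i\|J_i(z)\|\le-2R\sum_{i\notin D}w_i(\cL|z|)_i=2R\sum_{i\in D}w_i(\cL|z|)_i\le2R\|f\|_1 .
\]
Now $Tf=T\wt f+J(z)$. Discard $D$, apply Chebyshev's inequality and Lemma~\ref{l:L2} to $T\wt f$, and apply Markov's inequality to $J(z)$ off $D$.
\end{proof}

\subsection{Completion of the proof}
A linear map that is of weak type $(1,1)$ and bounded on $L^2$, both with constant $A$, has norm at most $CA/(t-1)$ on $L^t$ for $1<t\le2$. This follows from the Marcinkiewicz and Riesz--Thorin theorems \cite[$\S$1.3]{Gr}. Apply it to $T$ with $t=q/(q-1)$. Then \eqref{dual} and duality give $\|a\|_q\le CqR\|v\|_q$.

By \eqref{dot} and Jensen's inequality, $\|\dot\Psi_s\|_{L^q(\rho)}\le\|a\|_q+2R\|v\|_q$. Integrating in $s$,
\[
\|\Psi_1-\Psi_0\|_{L^q(\rho)}\le CqR\,\W_q(\nu_0,\nu_1).
\]

Now let $\eta\to0$. The functions $\Psi_0$ are convex, $M$-Lipschitz and centered. Along a subsequence they converge locally uniformly to a convex function $\psi$. Let $(X,I)$ have law $p_i(x)\rho(dx)$ at $s=0$, so that $X\sim\rho$ and $y_I\sim\nu_0$. For all $x$,
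\[
\Psi_0(x)\ge\Psi_0(X)+\ip{y_I}{x-X}+\eta\log p_I(X),\qquad\text{and}\qquad\E|\eta\log p_I(X)|\le\eta\log N .
\]
So every weak limit of $(X,y_I)$ is carried by the graph of $\partial\psi$. By Brenier's uniqueness theorem, $\psi=\psi_0$ on the support of $\rho$. The same holds at $s=1$. General targets follow by approximating them with finitely supported ones and using the same compactness argument.\qed

\section{Lower bounds: proof of Theorem~\ref{t:lower}}
Let $k$ be the least integer with $k!\ge4n^4$, so that $k\asymp1/r_n$.

\subsection{Reduction to moment matching}
The second-moment computation below comes from the literature on broken samples \cite{BH,JWX}.

\begin{lemma}\label{l:test}
Suppose that $\|f_\pm\|\le\sigma/20$ on the support of $\mu$. Suppose also that for $X\sim\mu$, the vectors $f_+(X)$ and $f_-(X)$ have the same moments up to degree $k$. If the empirical $\ell_p$ distance between $f_+$ and $f_-$ is at least $2\Delta$ with probability at least $0.9$, then for large $n$ they force $\cE_p\ge\Delta$.
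\end{lemma}
\begin{proof}
Let $\f_\pm$ be the densities of $f_\pm(X)+\epsilon$, and let $\alpha$ be the difference of the laws of $f_\pm(X)$. Then
\[
\|\f_+-\f_-\|_1^2\le\int\frac{(\f_+-\f_-)^2}{\varphi_\sigma}=\iint\mathrm e^{\ip\theta{\theta'}/\sigma^2}d\alpha(\theta)\,d\alpha(\theta')\le4\sum_{l>k}\frac1{l!}\le n^{-4}.
\]
So the unlinked laws $Q_\pm=\mu^{\otimes n}\otimes\f_\pm^{\otimes n}$ are within $1/n$ in total variation.

Next, drop the sign and compare the permuted law $P$ with $Q$. Put $\ell(x,y)=\varphi_\sigma(y-f(x))/\f(y)$, so that $dP/dQ=\E_\pi\prod_i\ell(X_{\pi(i)},Y_i)$ with $\pi$ uniform. Let $S$ be the positive semidefinite operator on $L^2(\mu)$ with kernel $\int\ell(x,y)\ell(x',y)\f(y)\,dy$. It fixes the constants. By Jensen's inequality, with $X,X'$ independent,
\[
1+\iota:=\operatorname{tr}S\le\E\,\mathrm e^{\|f(X)-f(X')\|^2/\sigma^2}\le\mathrm e^{1/100}.
\]
Hence $\operatorname{tr}S^l\le1+\iota^l$. A uniform permutation has on average exactly one invariant set of each size. Therefore
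\[
\E_Q(dP/dQ)^2=\E_\pi\prod_{\text{cycles }\mathcal C}\operatorname{tr}S^{|\mathcal C|}\le\E_\pi\sum_{A:\,\pi(A)=A}\iota^{|A|}\le\frac1{1-\iota}.
\]
Thus $P_\pm$ is within $0.051$ of $Q_\pm$ in total variation. In either model, the two hypotheses are then within $1/8$ of each other. By the triangle inequality for the loss, the two probabilities of $\cE_p\ge\Delta$ sum to at least $0.9-1/8>2/3$.
\end{proof}

\subsection{A function orthogonal to polynomials}
Let $T_l$ be the Chebyshev polynomial of degree $l$, and let $j\le k$ be odd. Define an even polynomial $E$ of degree $j-1$ by $E(\sin\vartheta)=\sin(j\vartheta)/(j\sin\vartheta)$. On $[-1,1]$ we have $|E(t)|\le\min\{1,1/(j|t|)\}$, and $E(t)\ge2/\pi$ for $|t|\le1/j$. Put
\begin{equation}\label{packet}
b(t)=(1-t^2)^{5/2}\,T_{8k}(t)\,E(t)^4\quad(|t|\le1),\qquad b(t)=0\quad(|t|>1).
\end{equation}
Then $b\in C^2(\R)$, and it has two further properties.

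First, $\int bF=0$ for every polynomial $F$ of degree at most $k+2j-2$. Indeed, $(1-t^2)^3E^4F$ has degree at most $7k$, and $T_{8k}$ is orthogonal to it for the weight $(1-t^2)^{-1/2}$.

Second, on $[-1,1]$,
\begin{equation}\label{bern}
|b^{(l)}|\le Ck^lE^2\qquad(l=0,1,2).
\end{equation}
This follows from the product rule and the Bernstein--Markov inequalities, applied to $T_{8k}$ and $E$. They give $|F'|\le D(1-t^2)^{-1/2}$ and $|F''|\le2D^2(1-t^2)^{-1}$ for a polynomial $F$ of degree at most $D$ with $|F|\le1$ on $[-1,1]$.

\subsection{Proof of parts (a) and (b)}
Let $1/2\le\beta\le k^2$, and let $j$ be the largest odd integer not exceeding $\max\{1,\min\{\beta,k\}\}$. Put $\kappa=1+\beta E^2$ on $[-1,1]$, extended by a constant outside. Let $V''=\kappa$ with $V'(0)=0$, and let $\omega=\lceil k/\sqrt\beta\rceil\le2k/\sqrt\beta$. For a small absolute constant $\varepsilon$, define on $\R^d$
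\[
U(y)=\varepsilon\beta k^{-2}\cos(\pi\omega y_1)\,b(y_2),\qquad\Phi_\pm(y)=V(y_2)+\tfrac12\sum_{l\ne2}y_l^2\pm U(y).
\]
Write $U_1,U_{12},\dots$ for partial derivatives. By \eqref{bern},
\begin{equation}\label{U}
|U_1|\le C\varepsilon\frac{\sqrt\beta}k,\quad|U_2|\le C\varepsilon\frac\beta k,\quad|U_{11}|\le C\varepsilon,\quad|U_{12}|\le C\varepsilon\sqrt{\kappa-1},\quad|U_{22}|\le C\varepsilon\kappa .
\end{equation}
So the Hessian of $\Phi_\pm$ lies between $0.9$ and $1.1$ times $\operatorname{diag}(1,\kappa,1,\dots,1)$. Let $g_\pm=\nabla\Phi_\pm^\star$, the inverse of $\nabla\Phi_\pm$.

Each $\partial_l\Phi_\pm$ increases in $y_l$, and $U_l$ vanishes where $|y_l|=1$. Hence both maps $\nabla\Phi_\pm$ send $[-1,1]^d$ onto the same box
\[
Q=[-1,1]\times[-a,a]\times[-1,1]^{d-2},\qquad a=V'(1)\le1+2\beta/j .
\]

\head{The moments agree}
For $X$ uniform on $Q$, the density of $g_\pm(X)$ on $[-1,1]^d$ is
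\[
\{(1\pm U_{11})(\kappa\pm U_{22})-U_{12}^2\}/|Q| .
\]
The quadratic terms do not depend on the sign, so the two densities differ by $2(\kappa U_{11}+U_{22})/|Q|$. As a function of $y_2$, this is a linear combination of $\kappa b$ and $b''$. Both are orthogonal to polynomials of degree at most $k$.

\head{The maps are far apart}
Let $G$ be the set of $y\in[-1,1]^d$ with
\[
|y_2|\le1/(2j),\qquad|T_{8k}(y_2)|\ge1/2,\qquad|\sin(\pi\omega y_1)|\ge1/2 .
\]
Its volume is at least $c/j$, and the density of $g_+(X)$ on it is at least $c\beta/a$. Since $j\le2\beta$, we have $g_+(X)\in G$ with probability at least $c$. On $G$ we also have $|U_1|\ge c\varepsilon\sqrt\beta/k$.

Suppose that $y=g_+(x)\in G$, and put $y'=g_-(x)$. From $\nabla\Phi_+(y)=\nabla\Phi_-(y')$,
\[
y_1'-y_1=U_1(y)+U_1(y'),\qquad V'(y_2')-V'(y_2)=U_2(y)+U_2(y').
\]
We have $V''\ge0.4\beta$ on $[-1/j,1/j]$, and $j\le k$. So for small $\varepsilon$, \eqref{U} gives $|y_2'-y_2|\le C\varepsilon/k$ and $|y_1'-y_1|\le C\varepsilon\sqrt\beta/k$. By \eqref{U} again, $|U_1(y')-U_1(y)|\le C\varepsilon^2\sqrt\beta/k$. Fixing $\varepsilon$ small enough, we conclude that
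\begin{equation}\label{sep}
|y_1'-y_1|\ge c\sqrt\beta/k .
\end{equation}
With probability tending to one, \eqref{sep} holds at a fixed positive fraction of the design points.

\head{Scaling}
Let $s=\min\{1,B,\sigma/20\}/(50\sqrt d)$. For (a), take
\[
\beta=\min\{L/(4\lambda),\,LRk,\,k^2\},\qquad\ell=s/(0.9L),\qquad f_\pm(x)=s\,g_\pm(x/\ell),
\]
with $\mu$ uniform on $\ell Q$. The potentials of $f_\pm$ are $L$-smooth. They are strongly convex with constant $0.9L/\{1.1(1+\beta)\}$, which is at least $\lambda$. Since $\beta/j\le3\max\{1,\beta/k\}\le3LR$, we have $a\le7LR$, and so $\ell Q\subset\B(R)$. Lemma~\ref{l:test} and \eqref{sep} force $\cE_1^2\ge c\beta/k^2$, which is the claim.

For (b), take $\beta=k$, so that $a\le7$. Let $D=\operatorname{diag}(1,a,1,\dots,1)$ and $f_\pm(x)=sDg_\pm(Dx)$ on $[-1,1]^d$. These maps are $1$-Lipschitz gradients of convex functions, and their moments still agree. They force $\cE_1^2\ge c/k$.\qed

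\subsection{Proof of part (c)}
Let $\rho$ be uniform on $K=[0,1]^2\times[-1,1]$. For each fixed $N$ we construct targets $\nu_\pm$ in $\B(3)$ that have the same moments up to degree $k$, and whose Brenier potentials satisfy
\begin{equation}\label{goal}
\liminf_{k\to\infty}k\,\|\nabla\psi_+-\nabla\psi_-\|^2_{L^2(\rho)}\ge c\sqrt N,
\end{equation}
with $c$ independent of $N$. This suffices. As in (b), an affine change of variables and a scaling transfer the example to the cube, and extra coordinates are ignored. Hoeffding's inequality transfers \eqref{goal} to the empirical distance. We then apply Lemma~\ref{l:test} and let $N$ grow slowly with $n$.

The idea is to arrange $N$ layers above the plane $x_3=0$, each of which adds $\pm c/k$ to $\psi_+-\psi_-$. Their sum is a random walk, and it displaces a jump of the gradient at that plane by about $\sqrt N/k$.

\head{Step 1: two scalar laws}
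In \eqref{packet}, let $j$ be the largest odd integer not exceeding $k$. The function $s\mapsto b(s/k)$ is bounded by $C\min\{1,s^{-4}\}$ and converges to $\cos(8s)(\sin s/s)^4$. Its normalized positive and negative parts are probability laws $\zeta_\pm^k$ on $[-k,k]$ with $k$ common moments. They converge to distinct laws $\zeta_\pm$.

Let $G$ be the distribution function of $\zeta_-$ minus that of $\zeta_+$. It is integrable, and we can choose $s_1<s_2$ with $\int_{s_1}^{s_2}G\ne0$. Let $\xi_\pm$ have law $\frac{1-\varepsilon}2(\delta_{s_1}+\delta_{s_2})+\varepsilon\zeta_\pm^k$, and let $F_\pm$ be the distribution functions of the limits as $k\to\infty$. With $H(t)=(t+t^2)/2$, define $w$ on $[0,1]$ and a number $\theta$ by
\[
w'=(F_+^{-1}-F_-^{-1})\circ H,\qquad\int_0^1w\,dt=0,\qquad\theta=\int_0^1w\,dH .
\]
Define $\gamma$ on $[0,1]$ by $\gamma(H(t))=(t-H(t))/H'(t)$. It is Lipschitz, and $\gamma(0)=\gamma(1)=0<\gamma(1/2)$. Integration by parts and Fubini's theorem give
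\[
\theta=\int_0^1(F_+^{-1}-F_-^{-1})\gamma=\int_\R\int_{F_+(s)}^{F_-(s)}\gamma(u)\,du\,ds=\varepsilon\gamma(1/2)\int_{s_1}^{s_2}G+O(\varepsilon^2).
\]
We fix $\varepsilon$ so small that $\theta\ne0$.

\head{Step 2: a nested partition}
A \emph{column of generation $l$} is a set $[0,1]\times I\times[0,2^{-l}]$, where $I\subset[0,1]$ is a dyadic interval of length $2^{-l}$. First cut $K$ along $x_3=0$. The lower half is a cell, and the upper half is the column of generation $0$. Each column of generation $l<N$ is subdivided as follows.
\begin{enumerate}
\item Cut it at the midpoint of $I$ into a left half and a right half.
\item Cut each half at height $2^{-l-1}$ into an upper \emph{block} and a column of generation $l+1$.
\item Cut each block, with base interval $I'$, along $x_2=\min I'+|I'|(1/4+x_1/2)$. This gives two cells. In the first, the $x_1$-marginal has density $H'(x_1)$. In the second, it has density $H'(1-x_1)$.
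\end{enumerate}
The columns of generation $N$ are cells. The cuts form a finite binary tree whose leaves are the cells $C_i$. For a cut $\tau$, let $D(\tau)$ be its depth, starting from $0$. Let $\mathsf n_\tau$ be its unit normal, oriented to have positive second or third coordinate.

\head{Step 3: the targets}
Put $\eta=1/\log k$ and $z_i=\sum_\tau\pm\eta^{D(\tau)}\mathsf n_\tau$. The sum runs over the ancestors $\tau$ of $C_i$, and the sign records the side of $\tau$ on which $C_i$ lies. Define
\[
\nu_\pm=\sum_i\rho(C_i)\operatorname{Law}(z_i+\xi_{i,\pm}e_1/k).
\]
Here $\xi_{i,\pm}$ equals $\xi_\pm$ and $-\xi_\pm$ for the first and second cell of a left block. It equals $\xi_\mp$ and $-\xi_\mp$ for the two cells of a right block, and $0$ for all other cells. The moments of $\nu_\pm$ agree up to degree $k$.

Clipping the $\xi_{i,\pm}$ at $\pm k^{2/3}$ moves each target by $o(k^{-2})$ in $\W_1$. By Lemma~\ref{l:cvx}(i), applied as in the proof of Theorem~\ref{t:rough}, it moves each Brenier map by $o(1/k)$ in squared $L^2$ norm. We may therefore prove \eqref{goal} for the clipped targets. From now on, $O(\cdot)$ may depend on $N$.

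\head{Step 4: the limit of $k(\psi_+-\psi_-)$}
On $K$, a Brenier potential is a maximum of affine functions whose slopes lie in the support of the target. Grouping these by cell gives
\[
\psi_\pm=\max_i\phi_{i,\pm},\qquad\phi_{i,\pm}(x)=\ip{z_i}x+\omega_{i,\pm}(x_1),
\]
where the $\omega_{i,\pm}$ are convex and $k^{-1/3}$-Lipschitz. For large $k$ the $i$-th pieces of the targets are disjoint. So the set $\Omega_{i,\pm}\subset K$ on which the $i$-th term is maximal has mass $\rho(C_i)$. For $X$ uniform on this set, $k\omega_{i,\pm}'(X_1)$ has the law of the clipped $\xi_{i,\pm}$.

For a cut $\tau$, let $\Omega_{\tau,\pm}$ be the union of the $\Omega_{i,\pm}$ over its descendant cells. Define
\[
\Delta_{\tau,\pm}=\tfrac12\eta^{-D(\tau)}\Big(\max_{i\in\tau^+}\phi_{i,\pm}-\max_{i\in\tau^-}\phi_{i,\pm}\Big),
\]
where $\tau^+$ and $\tau^-$ are the descendant cells on the positive and negative side. The sign of $\Delta_{\tau,\pm}$ splits $\Omega_{\tau,\pm}$ between the two sides, and $\nabla\Delta_{\tau,\pm}=\mathsf n_\tau+O(\eta)$. The masses of the two parts are prescribed. By induction on the depth, $\Delta_{\tau,\pm}$ therefore converges locally uniformly to the signed distance from the plane of $\tau$.

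It follows that $\Omega_{i,\pm}\to C_i$ in measure. It also follows that, for large $k$, both sets $\Omega_{i,\pm}$ contain a fixed tube $[0,1]\times S_i$, where $S_i$ is a small square. The $\xi_{i,\pm}$ have bounded second moments, so $k\omega_{i,\pm}'$ is bounded in $L^2[0,1]$. It converges almost everywhere, being a quantile function composed with the marginal distribution function of $\Omega_{i,\pm}$.

Hence $u_i^k=k(\omega_{i,+}-\omega_{i,-})$ converges uniformly on $[0,1]$ up to additive constants. These constants are bounded: $u_i^k=k(\psi_+-\psi_-)$ on the tube, and $\|\psi_+-\psi_-\|_{L^2(\rho)}=O(1/k)$ by Theorem~\ref{t:stab}. It is enough to prove \eqref{goal} along subsequences on which $u_i^k\to u_i$ uniformly for all $i$. Let $u(x)=u_i(x_1)$ on $C_i$. Up to a constant on each cell, $u$ equals
\begin{itemize}
\item $w(x_1)$ and $w(1-x_1)$ on the two cells of a left block,
\item $-w(x_1)$ and $-w(1-x_1)$ on the two cells of a right block,
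\item $0$ on all other cells.
\end{itemize}

\head{Step 5: mass balance}
Fix a cut $\tau$, and write $[u]$ for the jump of $u$ across it. Let $e=e_3$ if $\tau$ is horizontal and $e=e_2$ otherwise. Consider the lines in direction $e$ that meet $K$. On each of them $x_1$ is constant, and $\Delta_{\tau,\pm}$ increases with slope $\ip{\mathsf n_\tau}e+O(\eta)$. Also $|\Delta_{\tau,+}-\Delta_{\tau,-}|=O(\eta^{-D(\tau)}/k)$. So the zeros of the two functions are $O(\eta^{-D(\tau)}/k)$ apart.

Almost every line that crosses the cut does so at a point lying on the plane of no ancestor or descendant of $\tau$. Near such a point, for large $k$, the two maxima in $\Delta_{\tau,\pm}$ are attained by the two adjacent cells $i,i'$. There,
\[
\Delta_{\tau,+}-\Delta_{\tau,-}=\tfrac12\eta^{-D(\tau)}k^{-1}(u_i^k-u_{i'}^k).
\]
For almost every line that misses the cut, the segment between the zeros eventually lies outside $\Omega_{\tau,+}$. Dominated convergence gives
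\begin{equation}\label{flux}
k\eta^{D(\tau)}\int_{\Omega_{\tau,+}}\big(1\{\Delta_{\tau,+}>0\}-1\{\Delta_{\tau,-}>0\}\big)\,dx\longrightarrow\frac12\int_\tau[u]\,d\mathcal H^2 .
\end{equation}
The same holds with absolute values inside both integrals.

The sets $\Omega_{\tau,\pm}\cap\{\Delta_{\tau,\pm}>0\}$ have equal volume. The bound on the zeros, applied to the ancestors of $\tau$, shows that $\Omega_{\tau,+}$ and $\Omega_{\tau,-}$ differ by a set of volume $O(\eta^{1-D(\tau)}/k)$. So the left side of \eqref{flux} is $O(\eta)$. Therefore \emph{$[u]$ has mean zero on every cut}.

For the first cut, $\nabla\psi_+$ and $\nabla\psi_-$ differ by at least $2-o(1)$ wherever the two indicators differ. Since $K$ has volume $2$, the version of \eqref{flux} with absolute values gives
\begin{equation}\label{jump}
\liminf k\,\|\nabla\psi_+-\nabla\psi_-\|^2_{L^2(\rho)}\ge\int_{x_3=0}|[u]|\,d\mathcal H^2 .
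\end{equation}

\head{Step 6: a random walk}
Call a face \emph{lateral} if $x_2$ is constant on it. Since $\int_0^1w=0$, the balance on the slanted cut shows that the two cells of a block have the same additive constant. So if $u$ has mean $m$ on the horizontal faces of a block, its mean on each lateral face is $m-\theta$ for a left block and $m+\theta$ for a right block.

We claim that in every column, $u$ has the same mean on the top face and on both lateral faces. This is clear in generation $N$, where $u$ is constant. Consider a column whose two blocks have horizontal means $m_{\rm L}$ and $m_{\rm R}$, and assume the claim for its two child columns. By the balance on the horizontal cuts, the children have top means $m_{\rm L}$ and $m_{\rm R}$. The two halves therefore have lateral means $m_{\rm L}-\theta/2$ and $m_{\rm R}+\theta/2$. By the balance on the middle cut, these have a common value $t$. The top mean of the column is $(m_{\rm L}+m_{\rm R})/2=t$, which proves the claim.

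We have also shown that the children of a column with mean $t$ have means $t\pm\theta/2$. Hence on $x_3=0$, the jump $[u]$ equals $\theta/2$ times the sum of the first $N$ Rademacher functions of $x_2$. There is no additive constant, because $[u]$ has mean zero. By Khintchine's inequality, the right side of \eqref{jump} is at least $c|\theta|\sqrt N$. This proves \eqref{goal}.\qed

\end{document}
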